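\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\def\Z{\mathbb{Z}}
\def\cD{\mathcal D}
\def\sgn{\operatorname{sgn}}

\title{Local moves for generalized domino tilings of boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Flips connect all domino tilings of a rectangle. We study the same question for
generalized dominoes in boxes of any dimension. For the $2\times2\times1$ slab, and for
every generalized domino of rank $2\le r<d$, no finite set of local moves suffices.
Even moves whose size is a fixed fraction of the box fail, and they fail also for
$m$-fold tilings. For dominoes, we prove that moves of size three connect all $m$-fold
tilings of every box in every dimension, once $m$ is polynomially large. This determines
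which generalized dominoes have the local move property for tilings of large multiplicity.
\end{abstract}

\maketitle

\section{Introduction}

\emph{Local moves} are the basic tool for exploring the set of tilings of a region.
They produce normal forms, they explain tiling invariants, and they drive the Markov
chains used for sampling. In the plane they are well understood. Any two domino tilings
of a simply connected region are related by \emph{flips}~\cite{Thu}, and there is a
similar theorem for every rectangular tile~\cite{KK,Rem}. In three dimensions,
topological assumptions no longer help. Pak and Yang showed that no finite set of moves
works for all contractible regions, either for dominoes or for the $[2\times2\times1]$
brick, called the \emph{slab}~\cite[Prop.~8.1]{PY}. Their regions are designed for this
purpose and have just two tilings. This leaves \emph{boxes}, which are the regions of
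main interest in combinatorics and statistical physics (see~\cite{KS}).

In short, we show that a box can contain rigid, self-supporting structures made of slabs,
and that structures of this kind cannot be made of dominoes, in any dimension.

\smallskip

A move is \emph{$K$-local} if it rearranges tiles inside a cube of side~$K$. Two tilings
are \emph{$K$-equivalent} if they are related by a sequence of such moves. A tile has the
\emph{local move property} in boxes if there is a $K$ such that any two tilings of any
box are $K$-equivalent.

Alencar, Saldanha and Vieira found a flip invariant of slab tilings, the
\emph{triple twist}, which shows that flips do not connect the tilings of large
boxes~\cite{ASV}. An invariant of flips does not exclude that a few additional moves
would suffice. Our first result excludes this.

\begin{thm}\label{t:slab}
Let $K\ge1$, and let $n\ge 40K$ be divisible by~$4$. The slab tilings of the
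$[n\times n\times n]$ cube form at least
\[
2^{\lfloor n/(40K)\rfloor^3}
\]
classes under $K$-equivalence. In particular, slabs do not have the local move property
in boxes.
\end{thm}

The theorem has the optimal order in two respects. Moves of size $n$ trivially connect
all tilings, while moves of size $n/40$ do not. For fixed $K$, the number of classes is
$e^{\Theta(n^3)}$, and so is the total number of tilings.

\smallskip

We now turn to dominoes. Milet and Saldanha introduced a second move, the \emph{trit},
and asked whether flips and trits connect the tilings of three-dimensional
boxes~\cite{MS2}. They proved this for two floors~\cite{MS1}, and it holds after
sufficiently many refinements~\cite{FKMS}. In arbitrary dimension~$d$, Hartarsky, Lichev
and Toninelli proved that every tiling of $[n]^d$ admits many local moves, and that local
moves connect the tilings of the hypercube $[2]^d$~\cite{HLT}. On the other hand, local
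moves fail on tori of dimension $d\ge3$, see~\cite[\S3]{CSW}.

View a domino tiling as a perfect matching of the grid graph. Call a cycle of this graph
\emph{short} if it has length at most $4d$ and lies in a translate of $[3]^d$. A standard
way to disprove connectivity is to find a set of positions which contains a tiling, and
from which no local move can escape. We show that boxes have no such proper set.

\begin{thm}\label{t:mark}
Let $d\ge2$, and let $B\subset\Z^d$ be a box with all sides at least~$2$. Mark the edges
of some domino tiling of~$B$. Whenever every second edge of a short cycle is marked, mark
the remaining edges of that cycle. Then all edges of $B$ are eventually marked.
\end{thm}

An \emph{$m$-fold tiling} is a multiset of tiles covering every cube exactly $m$ times.
These are the configurations of the multinomial tiling model, which is studied for
large~$m$, see~\cite{KP,KW}. For them, Theorem~\ref{t:mark} yields full connectivity.

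\begin{thm}\label{t:domino}
Let $B\subset\Z^d$ be a box of volume $V$, and let $m\ge 2d^2V^2$. Then any two $m$-fold
domino tilings of $B$ are $3$-equivalent.
\end{thm}

To our knowledge, this is the first connectivity theorem that holds for all boxes in all
dimensions with no refinement and no added space. We stress that the proof needs large
multiplicity, and does not settle the case $m=1$ (see Subsection~\ref{ss:one}).

\smallskip

Following~\cite{PY}, the \emph{generalized domino} $\cD^d_r$ of \emph{rank} $r$ is the
$d$-dimensional brick with $r$ sides of length~$2$ and $d-r$ sides of length~$1$.
Multiplicity does not help once the rank is at least two.

\begin{thm}\label{t:gen}
Let $2\le r<d$, let $m,K\ge1$, and let $n\ge40K$ be divisible by~$4$. The $m$-fold tilings
of $[n]^d$ with $\cD^d_r$ form at least $2^{\lfloor n/(40K)\rfloor^3}$ classes under
$K$-equivalence.
\end{thm}

Together, the last two theorems give a complete classification.

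\begin{cor}\label{c:dich}
Let $0\le r\le d$. The following are equivalent.
\begin{enumerate}
\item There is a $K$ such that for every box $B\subset\Z^d$ and all sufficiently
large~$m$, any two $m$-fold tilings of $B$ with $\cD^d_r$ are $K$-equivalent.
\item $r\in\{0,1,d\}$.
\end{enumerate}
\end{cor}

Section~\ref{s:def} contains the definitions and two lemmas on slab tilings. We prove
Theorem~\ref{t:slab} in Section~\ref{s:slab}, and the results on dominoes in
Sections~\ref{s:mark} and~\ref{s:domino}. Theorem~\ref{t:gen} and
Corollary~\ref{c:dich} are proved in Section~\ref{s:gen}. Related work and open problems
are discussed in Section~\ref{s:fin}.

\bigskip

\section{Definitions and basic results}\label{s:def}

Let $[n]=\{1,\dots,n\}$. Elements of $\Z^d$ are called \emph{cubes}, and a \emph{box} is
a set $[n_1]\times\dots\times[n_d]$. Tiles may be translated and rotated. An
\emph{$m$-fold tiling} of a box is a multiset of tiles contained in the box which covers
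each of its cubes exactly $m$ times. A \emph{tiling} is a $1$-fold tiling. Two $m$-fold
tilings differ by a \emph{$K$-local move} if all tiles whose multiplicities differ lie in
one translate of~$[K]^d$.

For the rest of this section, let $n=2N$ and consider slabs in $[n]^3$. For $u\in[N]^3$,
the \emph{cell} $u$ is the set $\prod_i\{2u_i-1,2u_i\}$. A cell contains six slabs, which
we call its \emph{halves}. The \emph{lower} and \emph{upper $i$-half} consist of the cubes
of the cell with $i$-th coordinate $2u_i-1$ and $2u_i$, respectively. An \emph{$i$-line}
is a line of $N$ cells parallel to the $i$-th axis.

Fix an $m$-fold slab tiling. The \emph{weight} of a slab is its multiplicity divided
by~$m$. Let $w_i^-(u)$ and $w_i^+(u)$ be the weights of the lower and upper $i$-half
of~$u$. Define the \emph{charges} and the \emph{heights} by
\[
e_i(u)=w_i^-(u)-w_i^+(u),\qquad h_i(u)=w_i^-(u)+\sum_{v<u}e_i(v),
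\]
where the sum is over the cells which precede $u$ on its $i$-line.

\begin{lem}\label{l:height}
For every $m$-fold slab tiling of $[n]^3$:
\begin{itemize}
\item[(a)] $h_1(u)+h_2(u)+h_3(u)=1$ for every cell $u$.
\item[(b)] The charges $e_i$ on every $i$-line sum to zero. Hence
$h_i(u)=w_i^+(u)-\sum_{v>u}e_i(v)$.
\item[(c)] $|e_i(u)|\le1$. If $e_i(u)=\pm1$, then this value determines the weights of
both $i$-halves of~$u$, and the other four halves of $u$ have weight zero.
\end{itemize}
\end{lem}

\begin{proof}
Let $\sgn(c)=(-1)^{c_1+c_2+c_3+1}$, and let $O=\prod_i[2u_i-1]$. The sum of $\sgn$ over
$O$ is~$1$. We compute it again, one slab at a time. A slab contributes zero unless it
meets $O$ in a single cube, that is, unless both its long sides are cut by the boundary
of~$O$. Such a slab is an $i$-half of a cell on the $i$-line through~$u$, for some~$i$.
It contributes its weight if it is a lower half, and minus its weight if it is an upper
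half. The total for a given $i$ is $h_i(u)$, which proves~(a).

For (b), replace the $i$-th factor of $O$ by $[n]$. The sum of $\sgn$ is now zero, and
only the $i$-halves on the $i$-line through $u$ contribute.

For (c), note that all weights lie in $[0,1]$. If $e_i(u)=\pm1$, then one $i$-half has
weight~$1$ and the other has weight~$0$. Each of the other four halves overlaps the half
of weight~$1$.
\end{proof}

We will build tilings from loops. A \emph{loop} is a directed cycle of at least four
distinct cells, in which consecutive cells share a face, and which lies in a plane
parallel to a coordinate plane.

\begin{lem}\label{l:loop}
For every set of pairwise disjoint loops in $[N]^3$, there is a slab tiling of $[n]^3$
with the following property. If a loop parallel to the $(i,j)$-plane goes straight through
a cell $u$ in direction~$\pm j$, then $e_i(u)=\pm1$, with the same sign.
\end{lem}

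\begin{proof}
Tile each cell which is not on a loop with two halves. Now project one loop to its
$(i,j)$-plane, so that its cells become $2\times2$ squares. Call a unit square
$(c_i,c_j)$ \emph{even} if $c_i+c_j$ is even, and \emph{odd} otherwise. For each step
from $u$ to $u'$, two domino positions cross the common side of $u$ and~$u'$. Exactly one
of them has its even square in~$u$, and we place a domino there. In this way every cell
of the loop loses one even and one odd square. The two remaining squares have opposite
parity, so they form a domino. Thickening all these dominoes to slabs, we tile the cells
of the loop.

Suppose the loop goes straight through $u$ in direction~$+j$. The outgoing domino covers
the even square with $c_j$ even, and the incoming domino covers the odd square with $c_j$
odd. Both have $c_i$ even. The remaining slab is therefore the lower $i$-half, and
$e_i(u)=1$. In direction $-j$, both squares have $c_i$ odd, and $e_i(u)=-1$.
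\end{proof}

\bigskip

\section{Proof of Theorem~\ref{t:slab}}\label{s:slab}

\subsection{Construction}
The idea is to imitate a woven basket. A line of cells on which all charges are extremal
cannot change as long as its two ends are held in place. We arrange such lines so that
each end lies either on the boundary of the box or in the middle of another line.

We call the third coordinate of a cell its \emph{level}, and the first two its
\emph{position}. In the square $[N]^2$ of positions, \emph{rows} run east in
direction~$1$, and \emph{columns} run north in direction~$2$. The word \emph{vertical}
refers to direction~$3$.

A \emph{frame} consists of an interval $I$ of $K+1$ levels, a set of rows and columns
called \emph{frame lines}, and a direction $i\in\{1,2\}$ and a sign for each position on a
frame line. We require the following.
\begin{itemize}
\item Parallel frame lines are at distance at least $K$ from each other.
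\item Each position has the direction of a frame line containing it. At a crossing of two
frame lines, we call the position a \emph{bend} of the line whose direction it does not
have.
\item Consecutive positions on a frame line have the same sign, unless one of them is a
bend of that line.
\end{itemize}
An $m$-fold tiling \emph{carries} the frame if $e_i(u)=\varepsilon$ for every cell $u$
whose level is in $I$ and whose position has direction $i$ and sign~$\varepsilon$.

We now describe the frames that we use. Let $p=\lfloor n/(12K+4)\rfloor$, and write
\[
n/4=s_1+\dots+s_p\qquad\text{with}\qquad 3K+1\le s_t\le 6K+1 .
\]
Cut $[N]$ into consecutive intervals of lengths $s_1,s_1,s_2,s_2,\dots,s_p,s_p$. Products
of two such intervals are called \emph{panels}. They are grouped into $p^2$ \emph{quads},
each a $2\times2$ array of congruent panels. Give the panels signs $\sigma=\pm1$ in a
checkerboard pattern.

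The border of width $K$ of a panel is its \emph{collar}, and the remaining rectangle is
its \emph{core}. The frame lines are the rows and columns which contain a side of some
core. Parallel frame lines are at distance at least~$K$, and the crossings are exactly the
corners of the cores.

Consider a panel of sign~$\sigma$. A collar position on a frame row gets sign $\sigma$ if
it is west of the core, and $-\sigma$ if it is east of the core. A collar position on a
frame column gets sign $\sigma$ if it is north of the core, and $-\sigma$ if it is south
of the core.

Next, split the boundary of the core into four \emph{arms}. Each arm is a side of the core
with one of its two corners removed, and every corner must belong to exactly one arm. The
corner contained in an arm is its \emph{foot}. There are two such splittings, the two
pinwheels. Choose one of them for each quad, and use it in all four of its panels. Every
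position of an arm gets the direction of the arm, and the sign of the collar position next
to the foot on the same frame line. See Figure~\ref{f:panel}.

\begin{figure}[hbt]
\[
\begin{array}{|cc|cccc|cc|}
\hline
\cdot&\cdot&\uparrow&\cdot&\cdot&\uparrow&\cdot&\cdot\\
\cdot&\cdot&\uparrow&\cdot&\cdot&\uparrow&\cdot&\cdot\\
\hline
\rightarrow&\rightarrow&\uparrow&\leftarrow&\leftarrow&\leftarrow&\leftarrow&\leftarrow\\
\cdot&\cdot&\uparrow&\cdot&\cdot&\downarrow&\cdot&\cdot\\
\cdot&\cdot&\uparrow&\cdot&\cdot&\downarrow&\cdot&\cdot\\
\rightarrow&\rightarrow&\rightarrow&\rightarrow&\rightarrow&\downarrow&\leftarrow&\leftarrow\\
\hline
\cdot&\cdot&\downarrow&\cdot&\cdot&\downarrow&\cdot&\cdot\\
\cdot&\cdot&\downarrow&\cdot&\cdot&\downarrow&\cdot&\cdot\\
\hline
\end{array}
\]
\caption{A positive panel for $K=2$. An arrow shows the direction and the sign of a
position, with east and north positive. The central $4\times4$ square is the core.}
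\label{f:panel}
\end{figure}

Inside a panel, the sign along a frame line changes only at the bend. It does not change
from one panel to the next, since adjacent panels have opposite signs. Thus for every
interval $I$ of $K+1$ levels we have defined $2^{p^2}$ frames. No tiling carries two of
them, by Lemma~\ref{l:height}(c), since they assign different directions to some corner.

\subsection{Proof of correctness}
We must show that these frames occur in tilings, and that they cannot be destroyed. Say
that a level is at \emph{distance} $t\ge1$ if it lies $t$ steps above the top of~$I$, or
$t$ steps below the bottom of~$I$.

\begin{lem}\label{l:real}
For each of the frames above, there is a set of disjoint loops such that the tiling given
by Lemma~\ref{l:loop} carries the frame. The loops use only $I$ and the levels at distance
at most $8K+1$.
\end{lem}

\begin{proof}
At each level of $I$, split every collar into $K$ concentric rectangular loops. Orient
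them clockwise in Figure~\ref{f:panel} if $\sigma=1$, and counterclockwise if $\sigma=-1$.
These loops cross the frame lines without turning. For $\sigma=1$ they run north on the
west side, east on the north side, south on the east side, and west on the south side.
They therefore give the required charges on the collars.

The arms are served by loops in vertical planes. If a frame line meets a quad, then it
contains two arms of that quad. They have opposite signs and a common length $\ell\le4K$.
Number the positions of each of the two arms from $1$ to~$\ell$, starting at the end
nearest to the other arm. The $t$-th loop has two vertical segments, over the two
positions numbered~$t$. They pass through all of $I$, and are joined above and below by
horizontal segments along the frame line. The horizontal segments are at distance
\[
1+t\quad\text{if the line is a row},\qquad 1+4K+t\quad\text{if the line is a column}.
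\]
The loop goes up over the positive arm and down over the negative arm, so it gives the
required charges.

We make one modification, both above and below~$I$. When a vertical segment over the foot
of a column arm reaches distance~$1$, it takes one step along its column into the collar,
and continues vertically from there. The loop still goes straight through all its cells
in~$I$.

It remains to check that the loops are disjoint. In the levels of $I$, the first family
lies over the collars and the second over the arms. Loops of the second family which
belong to the same frame line and the same quad are nested. The modification preserves
this, since a foot is an end of its arm and is moved away from the arm. Every loop stays
over its own quad. So we only need to compare a row loop with a column loop, over a corner
of a core.

If the corner is the foot of a row arm, then row loops use it only in $I$ and at distance
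at most $1+4K$. Column loops use it only in their horizontal segments, at distance greater
than $1+4K$. If the corner is the foot of a column arm, then column loops use it only
in~$I$, at distance~$1$, and at distance greater than $1+4K$. Row loops use it only in
their horizontal segments, at distance between $2$ and $1+4K$.
\end{proof}

\begin{lem}\label{l:rigid}
Suppose an $m$-fold slab tiling $T$ carries a frame, and $T'$ differs from $T$ by a
$K$-local move. Then $T'$ carries the same frame.
\end{lem}

\begin{proof}
The move changes the weights of halves only in some box $W$ of cells, with sides at
most~$K$. Call a frame line taken at a level of $I$ a \emph{rod}. Let $\Lambda$ be a rod in
direction~$i$. We show that the charges $e_i$ on $\Lambda$ are unchanged. Throughout,
(a), (b) and (c) refer to Lemma~\ref{l:height}.

First suppose that $W$ contains no bend of~$\Lambda$. By (b), the sum of $e_i$ over
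$\Lambda\cap W$ is the same for $T$ and~$T'$. In $T$, these charges are all equal to $1$
or all equal to~$-1$. Since $|e_i|\le1$, none of them can change.

Now suppose that $W$ contains a bend $u$ of~$\Lambda$, and let $j$ be the other horizontal
direction. The box $W$ meets at most one frame row and at most one frame column. Hence the
$K+1$ rods in direction $j$ through the position of $u$ have no bend in~$W$. By the first
case, their charges are unchanged. By (c), it follows that $h_j(u)$ is unchanged.

Let $\Pi$ be the set of $K+1$ cells which have the position of $u$ and level in~$I$. These
cells have $e_j=\pm1$ in both $T$ and~$T'$. By (c), all their $i$-halves and $3$-halves
have weight zero in both. Since $\Pi$ has more than $K$ cells, it extends beyond $W$,
either below $u$ or above~$u$. On that side of the center of $u$, no $3$-half on the
vertical line through $u$ changes its weight. The height $h_3(u)$ is determined by the
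halves on either side, by its definition and by~(b). So $h_3(u)$ is unchanged.

By (a), we conclude that $h_i(u)$ is unchanged. The $i$-halves of $u$ have weight zero, so
$h_i(u)$ is the total charge of $\Lambda$ before~$u$, and $-h_i(u)$ is its total charge
after~$u$. Thus each of the two parts of $(\Lambda\cap W)\setminus\{u\}$ keeps its total
charge. In $T$, the charges on each part are all $1$ or all~$-1$, so again none of them
can change.
\end{proof}

The loops of Lemma~\ref{l:real} occupy at most $17K+3\le20K$ levels. We can therefore stack
$k=\lfloor n/(40K)\rfloor$ such systems of loops in $[N]^3$, choosing the frame in each of
them independently. By Lemma~\ref{l:loop}, each of the $2^{kp^2}$ choices is carried by
some tiling. By Lemma~\ref{l:rigid}, tilings from different choices are not
$K$-equivalent. Since $p\ge k$, this proves Theorem~\ref{t:slab}. \qed

\bigskip

\section{Proof of Theorem~\ref{t:mark}}\label{s:mark}

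Identify $B$ with its grid graph. The edges of a cycle fall into two \emph{alternating
classes}. One step of the marking process takes a short cycle with one class marked, and
marks the other class.

\begin{lem}\label{l:union}
At every stage, the set of marked edges is a union of perfect matchings.
\end{lem}

\begin{proof}
This holds at the start. Suppose it holds for a set $H$, and the next step uses a cycle
with classes $A\subset H$ and~$A'$. Averaging the perfect matchings contained in $H$, we
get edge weights which sum to $1$ at each vertex and are positive exactly on~$H$. Subtract
a small $\varepsilon>0$ on $A$ and add it on~$A'$. The new weights are positive exactly on
$H\cup A'$. By the Birkhoff--von Neumann theorem (see~\cite{LP}), they form a convex
combination of perfect matchings.
\end{proof}

Let $H$ be the final set of marked edges. Call its edges \emph{live}, and the other edges
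of $B$ \emph{dead}. A \emph{direction} is one of the $2d$ unit vectors of~$\Z^d$. A
direction $\alpha$ is \emph{live} or \emph{dead at} a vertex $q$ if $q+\alpha\in B$ and
the edge $\{q,q+\alpha\}$ is live or dead, respectively. Let $U$ be the set of vertices
with at least one dead direction. We must show that $U$ is empty.

\subsection{The local digraphs}
Let $q\in U$. For a direction $\alpha$ which is dead at $q$, draw an arc $\alpha\to\beta$
for each direction $\beta$ which is live at $q+\alpha$. There is at least one such arc,
since $H$ covers every vertex.

\begin{lem}\label{l:arc}
If $\alpha\to\beta$, then $\beta$ is dead at $q$, and either $\beta=\alpha$ or
$\beta\perp\alpha$. If an arc lies on a directed cycle, then the reverse arc is also
present.
\end{lem}

\begin{proof}
We have $\beta\ne-\alpha$, because the edge $\{q,q+\alpha\}$ is dead. Suppose
$\beta\perp\alpha$. Since $B$ is a box containing $q$ and $q+\alpha+\beta$, it contains
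$q+\beta$. If $\{q,q+\beta\}$ were live, then the square on these four vertices would have
two opposite live edges, and $\{q,q+\alpha\}$ would have been marked. So $\beta$ is dead
at~$q$.

Now take a simple directed cycle $\alpha_1\to\dots\to\alpha_k\to\alpha_1$, with indices
modulo~$k$. The second claim is trivial for $k\le2$. For $3\le k\le2d$, the vertices
\[
q+\alpha_1,\quad q+\alpha_1+\alpha_2,\quad q+\alpha_2,\quad q+\alpha_2+\alpha_3,\quad\dots,\quad
q+\alpha_k,\quad q+\alpha_k+\alpha_1
\]
are distinct and form a short cycle. Its edges
$\{q+\alpha_t,\,q+\alpha_t+\alpha_{t+1}\}$ are live, hence so are its edges
$\{q+\alpha_{t+1},\,q+\alpha_t+\alpha_{t+1}\}$. This means that $\alpha_{t+1}\to\alpha_t$.
\end{proof}

We have thus defined a digraph $D_q$ on the directions which are dead at~$q$. Call a
strongly connected component of $D_q$ a \emph{sink} if no arc leaves it. Every node has a
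directed path to a sink. By Lemma~\ref{l:arc}, all arcs inside a sink can be reversed.

\subsection{A counting argument}
The following lemma is the key step.

\begin{lem}\label{l:count}
For every $q\in U$, the digraph $D_q$ has exactly one sink. If $v\in U$ and $\alpha$ is
live at~$v$, then $v-\alpha\in U$, and $\alpha$ belongs to the sink of~$D_{v-\alpha}$.
\end{lem}

\begin{proof}
Fix a linear order on the directions and a perfect matching contained in~$H$. Let $\mu(x)$
denote the partner of a vertex~$x$ in this matching. For $v\in U$, let $\lambda(v)$ be the
largest direction which is live at~$v$, and define
\[
\Phi(v)=\mu\bigl(v+\lambda(v)\bigr)-\lambda(v)\in\Z^d .
\]

Let $q\in U$, let $C$ be a sink of $D_q$, and let $\alpha$ be the largest element of~$C$.
Write $\mu(q+\alpha)=q+\alpha+\beta$. Then $\alpha\to\beta$, so $\beta\in C$ and
$\beta\to\alpha$. Put $v(q,C)=q+\beta$, and abbreviate it to~$v$. We have $v\in U$, since
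the edge $\{q,v\}$ is dead. The directions which are live at $v$ are the out-neighbors of
$\beta$ in~$D_q$. They all lie in $C$, and $\alpha$ is one of them. Therefore
$\lambda(v)=\alpha$, and
\[
\Phi(v)=\mu(q+\alpha+\beta)-\alpha=q .
\]

The map $(q,C)\mapsto v(q,C)$ is injective. Indeed, $q$ is recovered as $\Phi(v)$, and $C$
is the sink containing $v-q$. This map takes values in $U$, and every $q\in U$ has at least
one sink. It follows that every $q\in U$ has exactly one sink, and that the map is onto~$U$.
In particular, for every $v\in U$ we have $\Phi(v)\in U$, and $v-\Phi(v)$ belongs to the
sink of~$D_{\Phi(v)}$.

Now let $\alpha$ be live at $v\in U$. The digraphs $D_q$ do not depend on the order or on
the matching, so we are free to choose both. Take an order in which $\alpha$ is largest.
By Lemma~\ref{l:union}, we can take a matching which contains $\{v,v+\alpha\}$. Then
$\Phi(v)=v-\alpha$, and the result follows.
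\end{proof}

\subsection{Descent}
Suppose $U\neq\varnothing$. Choose a direction $\alpha$ which is live at some vertex
of~$U$. Among all such vertices, choose $v$ with the smallest inner product $\alpha\cdot v$.
By Lemma~\ref{l:count}, the vertex $q=v-\alpha$ is in $U$, and $\alpha$ lies in the sink
of~$D_q$.

We claim that $D_q$ has a node other than~$\alpha$. Since $d\ge2$ and all sides of $B$ are
at least~$2$, there is a direction $\beta\perp\alpha$ with $q+\beta\in B$. If $\beta$ is
dead at $q$, we are done. Otherwise, apply Lemma~\ref{l:count} to $q$ and~$\beta$. It shows
that $q-\beta\in B$ and that the edge $\{q-\beta,q\}$ is dead. So $-\beta$ is dead at~$q$,
which proves the claim.

Since the sink is unique, every node of $D_q$ has a directed path to~$\alpha$. Hence there
is an arc $\gamma\to\alpha$ with $\gamma\ne\alpha$, and $\gamma\perp\alpha$ by
Lemma~\ref{l:arc}. The vertex $v'=q+\gamma$ is in $U$, and $\alpha$ is live at~$v'$. But
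$\alpha\cdot v'=\alpha\cdot v-1$, contrary to the choice of~$v$. This proves
Theorem~\ref{t:mark}. \qed

\bigskip

\section{Proof of Theorem~\ref{t:domino}}\label{s:domino}

We may delete the coordinates in which $B$ has side~$1$. A path has at most one $m$-fold
tiling, so we assume that $d\ge2$ and all sides are at least~$2$. Let $E\le dV$ be the
number of edges of~$B$. Then
\[
m\ge 2d^2V^2\ge E(E+2d).
\]

An $m$-fold domino tiling is a function $x$ from the edges to the nonnegative integers,
which sums to $m$ at every vertex. A \emph{switch} subtracts $1$ on one alternating class
of a short cycle and adds $1$ on the other, provided the result is nonnegative. Every
switch is a $3$-local move. The theorem follows from the next two lemmas.

\begin{lem}
Every $m$-fold domino tiling of $B$ is connected by switches to one in which all edges have
multiplicity at least~$2d$.
\end{lem}

\begin{proof}
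To each $m$-fold tiling, associate the list of its multiplicities in increasing order.
Among the tilings reachable from the given one, choose $x$ whose list is lexicographically
largest. We claim that for every short cycle with classes $A$ and $A'$,
\begin{equation}\label{e:min}
\min_{A'}x\ \ge\ \min_A x-1 .
\end{equation}
Otherwise, let $t=\min_{A'}x$, and switch from $A$ to~$A'$. Afterwards, all edges of the
cycle have multiplicity at least $t+1$. So no multiplicity less than $t$ is affected, and
$t$ occurs fewer times. The list has increased, a contradiction.

A regular bipartite multigraph of positive degree has a perfect matching. Subtract from $x$
the largest possible multiple of a perfect matching in its support, and repeat. Each step
removes an edge from the support, so $x$ is a sum of multiples of at most $E$ perfect
matchings. Hence $x\ge m/E$ on all edges of some perfect matching.

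Start the marking process from this matching. By Theorem~\ref{t:mark}, all edges are marked
after at most $E$ steps. By~\eqref{e:min}, each step decreases the minimum of $x$ over the
marked edges by at most~$1$. Thus $x\ge m/E-E\ge2d$ on all edges.
\end{proof}

\begin{lem}
Any two $m$-fold domino tilings $x,x'$ of $B$ with all multiplicities at least $2d$ are
connected by switches of unit squares.
\end{lem}

\begin{proof}
Color $B$ as a checkerboard, and orient the edges from black to white. Then $x'-x$ is an
integer circulation. The unit squares generate the integer cycle space of a box, so
\[
x'-x=\sum_S c_S\,\chi_S .
\]
Here $S$ ranges over the unit squares, $c_S$ is a nonnegative integer, and $\chi_S$ equals
$1$ on one alternating class of $S$ and $-1$ on the other. Consider
$x+\sum_S\lfloor tc_S\rfloor\chi_S$ as $t$ increases from $0$ to~$1$, and perform
simultaneous jumps one at a time. At every stage, each coefficient is within $1$ of~$tc_S$.
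An edge lies in at most $2(d-1)$ squares, so its multiplicity is within $2(d-1)$ of its
value in $(1-t)x+tx'$. It therefore stays positive, and all steps are switches.
\end{proof}

\bigskip

\section{Generalized dominoes in higher dimensions}\label{s:gen}

\begin{proof}[Proof of Theorem~\ref{t:gen}]
We define charges and heights for $m$-fold tilings with $\cD^d_r$, and reduce to
Section~\ref{s:slab}. Write
\[
[n]^d=[n]^3\times[n]^{r-2}\times F,\qquad F=[n]^{d-r-1}.
\]
For $f\in F$, let $|f|$ be the sum of its coordinates, and call
$[n]^3\times\{(1,\dots,1)\}\times\{f\}$ the \emph{slice}~$f$. If $d=r+1$, there is a single
slice, with $|f|=0$.

Call a tile \emph{flat} if its $r$ long sides are all among the first $r+1$ directions. If a
flat tile meets a slice, the intersection is a slab or a $[2\times2\times2]$ cube. In the
second case we regard it as two slabs, each with its short side in direction~$1$. Thus the
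flat tiles of an $m$-fold tiling define weights $w_f$ on the slabs of $[n]^3$, with total
weight at most $1$ over each cube. Put
\[
w=\frac1{|F|}\sum_{f\in F}(-1)^{|f|}\,w_f ,
\]
and define the charges $e_i$ and heights $h_i$ from $w$ as in Section~\ref{s:def}.

We claim that Lemma~\ref{l:height} still holds, with the $1$ in~(a) replaced by a constant
which does not depend on the tiling. For (a) and (b), sum the function
$\sgn(c)(-1)^{|f|}$ over $O\times\{(1,\dots,1)\}\times F$, where $O$ is as in the proof of
that lemma. A tile which is not flat has a long side in one of the directions of~$F$, so it
contributes zero. The flat tiles contribute as before. For (c), note that $e_i(u)$ is an
average of numbers in $[-1,1]$. If $e_i(u)=\pm1$, then the charge in each slice $f$ is
$\pm(-1)^{|f|}$. So in each slice a specified $i$-half of $u$ has weight~$1$, and the other
five halves have weight~$0$.

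A $K$-local move changes $w$ only on the halves of cells in a box with sides at most~$K$.
The proof of Lemma~\ref{l:rigid} used nothing but this fact and (a)--(c). Hence $K$-local
moves preserve frames.

Finally, take any of the stacks of frames from Section~\ref{s:slab}. Let $T_0$ be the slab
tiling given by its loops, and let $T_1$ be the tiling given by the same loops reversed. On
the frames, $T_0$ and $T_1$ have opposite charges. Tile $[n]^{r-2}$ with cubes of side~$2$.
For each $f\in F$, tile $[n]^3\times[n]^{r-2}\times\{f\}$ with the products of these cubes
and the slabs of $T_{|f|\bmod2}$. These products are copies of~$\cD^d_r$. Taking every tile
$m$ times, we obtain an $m$-fold tiling which carries the chosen frames. The count is the
same as before.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:dich}]
If $r=0$ or $r=d$, the tile is a cube and a box has at most one $m$-fold tiling. Indeed, the
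multiplicities of the tiles are determined one by one, in the lexicographic order of their
lowest corners. For $r=1$, use Theorem~\ref{t:domino}. For $2\le r<d$, apply
Theorem~\ref{t:gen} with $n=40K$.
\end{proof}

\bigskip

\section{Final remarks and open problems}\label{s:fin}

\subsection{}
Slab tilings appear in physics as the \emph{cubic plaquette model}. Its conservation laws
and its description by a gauge field were studied in~\cite{PMS,XW}, and
Lemma~\ref{l:height} is an elementary form of this structure. The coloring argument behind
it is in the tradition of Thurston's height functions~\cite{Thu}. As far as we know, the
frames are new. They are not detected by any conservation law of the whole box. A frame
survives because a local move sees only one crossing, and at each crossing one rod holds the
other.

\subsection{}
The counting in Lemma~\ref{l:count} was inspired by~\cite{HLT}. If $\lambda(v)$ is the
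direction of the domino covering~$v$, then $\Phi(v)$ is a vertex \emph{forbidden} by this
domino in their terminology. They find a short alternating cycle near each vertex which is
not forbidden, by following a digraph similar to~$D_q$. Taking $\lambda(v)$ to be the largest
live direction allows us to pass from the existence of one move to a statement about all
edges.

\subsection{}\label{ss:one}
Theorem~\ref{t:mark} concerns ordinary tilings, but it does not imply that they are
connected. The marked edges of a short cycle may come from different tilings, and need not
occur together in any reachable one. Multiplicity is what removes this difficulty in
Section~\ref{s:domino}. We do not know whether ordinary domino tilings of boxes have the local
move property in dimension $d\ge4$. An intermediate question is whether the bound on $m$ in
Theorem~\ref{t:domino} can be made to depend on $d$ alone.

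\subsection{}
The boundary of the box is essential in Theorem~\ref{t:mark}. The counting argument works
equally well on a large even torus, but the descent does not, and the conclusion is false there.
Examples of tilings of tori with no local moves are given in~\cite{FKMS} and~\cite[\S3]{CSW}.

\subsection{}
Theorem~\ref{t:slab} extends to the $[k\times k\times1]$ brick for every $k\ge2$, in the cube of
side $kn/2$. To see this, stretch every even layer of $[n]^3$ to thickness $k-1$, in all three
directions. Each slab becomes a stack of $[k\times k\times1]$ bricks. Conversely, delete all
layers whose coordinate is not $1$ or $2$ modulo~$k$. Each brick then becomes a slab or
disappears, and $K$-local moves become $K$-local moves. Since the second operation undoes the
first, inequivalent slab tilings remain inequivalent after stretching. It would be interesting
to decide the local move property in boxes for other bricks, starting with $[3\times1\times1]$.

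\subsection{}
Tileability with slabs is NP-complete for contractible regions~\cite{PY}, and trivial for a cube.
Theorem~\ref{t:slab} suggests that the reconfiguration problem is hard already for the cube. For
fixed $K\ge2$, is it PSPACE-complete to decide whether two slab tilings of $[n]^3$ are
$K$-equivalent? One can also ask whether frames are rare, that is, whether for some $K$ a single
class contains almost all tilings.

\bigskip

\end{document}
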